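\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{A short proof of the sharp lower bound in Steklov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_{n,\delta}$ be the supremum of the uniform norms of the $n$-th orthonormal polynomials of all probability measures on the unit circle with density at least $\delta/(2\pi)$. Aptekarev, Denisov and Tulyakov proved that $M_{n,\delta}>C(\delta)\sqrt n$. We derive their theorem from the Lagrange interpolation formula. The argument gives
\[
\bigl(1-7\delta^{1/4}\bigr)\sqrt{\frac{n+1}{\delta}}\le M_{n,\delta}\le\sqrt{\frac{n+1}{\delta}},\qquad n\ge1,
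\]
so the classical upper bound is asymptotically exact as $\delta\to0$, uniformly in $n$. Montel's theorem then extends the $\sqrt n$ growth to every $\delta\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

In 1921, Steklov \cite{St} conjectured that the polynomials orthonormal on $[-1,1]$ with a weight $\rho\ge\delta>0$ form a bounded sequence at each interior point. Rakhmanov found a counterexample in \cite{R1}, and in \cite{R2} he showed that the growth along a subsequence can reach $n^{1/2-\epsilon}$. Both constructions take place on the unit circle $\T$, where the question becomes the following extremal problem.

Put $dm=d\theta/(2\pi)$. For $\delta\in(0,1)$, the Steklov class $S_\delta$ consists of the probability measures $\sigma$ on $\T$ with $\sigma'\ge\delta/(2\pi)$ at all Lebesgue points or, equivalently, with $\sigma\ge\delta m$. Let $\phi_n(z,\sigma)$ be the $n$-th orthonormal polynomial with positive leading coefficient. One wants to know the size of
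\[
M_{n,\delta}=\sup_{\sigma\in S_\delta}\|\phi_n(\cdot,\sigma)\|_{L^\infty(\T)} .
\]
The estimate from above is classical.

\begin{lemma}\label{upper}
For all $n$ and $\delta$, we have $M_{n,\delta}\le\sqrt{(n+1)/\delta}$.
\end{lemma}

\begin{proof}
Since $\delta\int|\phi_n|^2dm\le\int|\phi_n|^2d\sigma=1$, the $n+1$ coefficients of $\phi_n$ have $\ell^2$ norm at most $\delta^{-1/2}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For small $\delta$, Rakhmanov \cite{R2} obtained $M_{n,\delta}\ge C(\delta)\sqrt{n/\log^3n}$. Aptekarev, Denisov and Tulyakov removed the logarithm. The main theorem of \cite{ADT1} states that
\begin{equation}\label{goal}
M_{n,\delta}>C(\delta)\sqrt n,\qquad C(\delta)>0,
\end{equation}
for all sufficiently small $\delta$. In \cite{ADT2} they extended it to all $\delta\in(0,1)$ by a localization principle. Their method is developed further in \cite{D1,D2}; see \cite{ADT3} and \cite[Section 1.2]{BN} for surveys.

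The proof in \cite{ADT1,ADT2} prescribes $\phi_n$ and then builds a measure for it from Schur parameters and a Carath\'eodory function. To check that this measure is properly normalized and lies in $S_\delta$, one needs two-sided pointwise bounds for polynomial approximations to powers of $1-z$, control of the phase of a Fej\'er--Riesz factor, and an analysis of $|\phi_n|^{-2}$ near each of its peaks.

Our aim is a proof of \eqref{goal} that needs none of these estimates. We prescribe the measure and never compute $\phi_n$. The measure is $\delta m$ plus point masses at the zeroes of an explicit polynomial $P$. The masses do not contribute to the norm of $P$, and this forces the leading coefficient of $\phi_n$ to be large. They also keep $\phi_n$ small, on average, at the $n$ zeroes of $P$. By Lagrange's formula, $\phi_n$ must then be large at the remaining node $z=1$.

Several ingredients come from earlier work. Inserting point masses is Rakhmanov's idea \cite{R1,R2} (for the method of \cite{R2} we rely on the account in \cite{ADT2}). Section 2 of \cite{ADT1} shows that the extremal measures are $\delta m$ plus at most $n$ masses. It also shows, by placing masses at the zeroes of $1+z+\dots+z^n$, that Lemma \ref{upper} is asymptotically exact when $n\delta\to0$. That example is the closest predecessor of our construction. Combinations of a zero-free polynomial with its reciprocal, and Taylor polynomials of fractional powers of $1-z$, are also used in \cite{ADT1}. Approximations to these powers with values in a sector appear in \cite{D2}. The simplification here comes from the inequality of Lemma \ref{reduction}, together with the observation in Lemma \ref{sector} that a sector condition alone bounds the total mass required.

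\medskip

Section 2 reduces the problem to the choice of $P$. In Section 3 we make this choice and prove \eqref{goal} for $\delta<7^{-4}$, which is the main theorem of \cite{ADT1} with explicit constants. Section 4 covers all $\delta\in(0,1)$, and Section 5 recovers the application to polynomial entropies. No result of the papers cited above is used in the proofs.

\medskip

Throughout, $n\ge1$ and $\D$ is the open unit disc. We write $\|\cdot\|_\mu$ for the norm in $L^2(\mu)$. Thus $\|P\|_m$ is the $\ell^2$ norm of the coefficients of a polynomial $P$. The monic orthogonal polynomial is denoted by $\Phi_n(z,\sigma)$. For $\sigma\in S_\delta$ we have $\sqrt\delta\le\sqrt\delta\,\|\Phi_n\|_m\le\|\Phi_n\|_\sigma\le\|z^n\|_\sigma=1$, and hence
\begin{equation}\label{monic}
\sqrt\delta\,|\phi_n(z,\sigma)|\le|\Phi_n(z,\sigma)|\le|\phi_n(z,\sigma)| .
\end{equation}

\section{Structure of the measure and reduction of the problem}

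\begin{lemma}\label{reduction}
Let $P$ be a polynomial of degree $n$ with distinct zeroes $z_1,\dots,z_n\in\T\setminus\{1\}$. Put
\[
R(z)=(z-1)P(z),\qquad L=\sum_{j=1}^n\frac1{|R'(z_j)|},
\]
and let $\mu$ be the probability measure with mass $1/(L|R'(z_j)|)$ at $z_j$, $j=1,\dots,n$. Then $\sigma=\delta m+(1-\delta)\mu$ belongs to $S_\delta$, and
\begin{equation}\label{key}
\frac{|\phi_n(1,\sigma)|}{|P(1)|}\ge\frac1{\sqrt\delta\,\|P\|_m}-\frac{L}{\sqrt{1-\delta}} .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\sigma\in S_\delta$. Let $a$ and $\kappa$ be the leading coefficients of $P$ and $\phi_n$. The polynomial $P-(a/\kappa)\phi_n$ has degree less than $n$, so it is orthogonal to $\phi_n$. Since $P$ vanishes on the support of $\mu$, we get
\begin{equation}\label{lead}
\frac{|a|}{\kappa}\le\|P\|_\sigma=\sqrt\delta\,\|P\|_m .
\end{equation}
Put $z_0=1$ and compare the coefficients of $z^n$ in Lagrange's formula
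\[
\phi_n(z)=\sum_{j=0}^n\frac{\phi_n(z_j)}{R'(z_j)}\,\frac{R(z)}{z-z_j}.
\]
As $R'(1)=P(1)$, this gives
\[
\frac\kappa a=\frac{\phi_n(1)}{P(1)}+\sum_{j=1}^n\frac{\phi_n(z_j)}{R'(z_j)} .
\]
The modulus of the last sum is at most $L\int|\phi_n|\,d\mu\le L\|\phi_n\|_\mu\le L/\sqrt{1-\delta}$. Together with \eqref{lead}, this proves \eqref{key}.
\end{proof}

It therefore suffices to find $P$ for which $\|P\|_m$ and $L$ are bounded and $|P(1)|$ is of order $\sqrt n$.

\section{The main theorem}

The next lemma bounds $L$ without locating the zeroes. Its assertion about the zeroes is classical (compare \cite[Lemma 3.1]{ADT1}), and the identity \eqref{sum} is an instance of Szeg\H{o} quadrature \cite{JNT}. We prove both.

\begin{lemma}\label{sector}
Let $Q$ be a polynomial of degree at most $n$ with real coefficients such that
\begin{equation}\label{sec}
0<|Q(z)|\le2\Re Q(z),\qquad z\in\overline\D .
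\end{equation}
Put $Q^*(z)=z^{n+1}Q(1/z)$. Then $R=Q^*-Q$ has degree $n+1$, its zeroes $z_0=1,z_1,\dots,z_n$ are distinct and lie on $\T$, and
\[
\sum_{j=0}^n\frac1{|R'(z_j)|}\le\frac2{Q(0)} .
\]
\end{lemma}

\begin{proof}
The coefficient of $z^{n+1}$ in $R$ is $Q(0)>0$. Also $R(0)=-Q(0)$ and $R(1)=0$. Since $Q$ is real and has no zeroes in $\overline\D$, we can write
\[
B(z)=\frac{Q^*(z)}{Q(z)}=z\prod_{k=1}^n\frac{z-a_k}{1-\overline{a_k}z},\qquad a_k\in\D .
\]
On $\T$ we have $|B|=1$ and
\[
\frac{zB'(z)}{B(z)}=1+\sum_{k=1}^n\frac{1-|a_k|^2}{|z-a_k|^2}>0 .
\]
So the argument of $B$ increases strictly along $\T$, by $2\pi(n+1)$ in total, and $B=1$ at $n+1$ distinct points of $\T$. These are all the zeroes of $R=Q(B-1)$.

At these points, $z_jR'(z_j)=Q(z_j)\cdot z_jB'(z_j)$ is a positive multiple of $Q(z_j)$. The inequality $|w|\le2\Re w$ is preserved under $w\mapsto1/w$, so \eqref{sec} shows that it holds for $w_j=1/(z_jR'(z_j))$. Setting $z=0$ in the partial fraction expansion $1/R(z)=\sum_{j=0}^n 1/(R'(z_j)(z-z_j))$ gives
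\begin{equation}\label{sum}
\sum_{j=0}^nw_j=-\frac1{R(0)}=\frac1{Q(0)} .
\end{equation}
Hence $\sum|w_j|\le2\Re\sum w_j=2/Q(0)$.
\end{proof}

\begin{theorem}\label{main}
For all $\delta\in(0,7^{-4})$ and $n\ge1$,
\[
M_{n,\delta}\ge\bigl(1-7\delta^{1/4}\bigr)\sqrt{\frac{n+1}\delta}.
\]
In particular, \eqref{goal} holds for these $\delta$.
\end{theorem}

\begin{proof}
Put $K=\delta^{-1/4}>7$ and $\epsilon=K/\sqrt{n+1}$.

\smallskip
{\bf 1. Choice of $Q$.} The Taylor coefficients $b_k$ of $(1-z)^{-1/3}$ are positive and decreasing, with $b_0=1$ and
\begin{equation}\label{bk}
b_k=\prod_{j=1}^k\Bigl(1-\frac2{3j}\Bigr)\le\exp\Bigl(-\frac23\sum_{j=1}^k\frac1j\Bigr)\le(k+1)^{-2/3}.
\end{equation}
Multiplying by $1-z$, we get $(1-z)^{2/3}=1-\sum_{k\ge1}(b_{k-1}-b_k)z^k$, and this series converges absolutely and uniformly on $\overline\D$. We truncate it and add $\epsilon$:
\[
Q(z)=\epsilon+1-\sum_{k=1}^n(b_{k-1}-b_k)z^k .
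\]

\smallskip
{\bf 2. The sector condition.} On $\overline\D$ we have $Q=u+\epsilon+r$, where $u=(1-z)^{2/3}$ and
\[
|r|\le\sum_{k>n}(b_{k-1}-b_k)=b_n\le\epsilon/3
\]
by \eqref{bk}. Since $\Re(1-z)\ge0$, the values of $u$ lie in the sector $|\arg w|\le\pi/3$, that is, $|u|\le2\Re u$. Therefore
\[
\Re Q\ge\Re u+\frac{2\epsilon}3>0,\qquad |Q|\le2\Re u+\frac{4\epsilon}3\le2\Re Q .
\]
By Lemma \ref{sector}, the polynomial $P=(Q^*-Q)/(z-1)$ satisfies the assumptions of Lemma \ref{reduction}, with $L\le2/(1+\epsilon)<2$.

\smallskip
{\bf 3. The size of $P$.} Write $P=\sum_{k=0}^np_kz^k$. Since $(1-z)P=Q-Q^*$, the number $p_k$ is the sum of the coefficients of $1,z,\dots,z^k$ in $Q-Q^*$. This sum equals $\epsilon+b_k$ for $Q$ and $b_n-b_{n-k}$ for $Q^*$. Thus
\[
p_k=\epsilon+b_k+b_{n-k}-b_n,\qquad\text{so}\qquad \epsilon\le p_k\le\epsilon+b_k+b_{n-k}.
\]
By \eqref{bk}, $\sum_{k\ge0}b_k^2\le1+\int_1^\infty x^{-4/3}dx=4$. Hence
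\[
P(1)\ge(n+1)\epsilon=K\sqrt{n+1},\qquad \|P\|_m\le\epsilon\sqrt{n+1}+2+2=K+4 .
\]

\smallskip
{\bf 4. The value at $z=1$.} Take $\sigma$ from Lemma \ref{reduction}. Since $\sqrt\delta=K^{-2}$ and $L/\sqrt{1-\delta}\le3$, the right side of \eqref{key} is at least
\[
\frac{K^2}{K+4}-3\ge K-7>0 .
\]
Consequently,
\begin{equation}\label{final}
|\phi_n(1,\sigma)|\ge K(K-7)\sqrt{n+1}=\bigl(1-7\delta^{1/4}\bigr)\sqrt{\frac{n+1}\delta},
\end{equation}
and the theorem is proved.
\end{proof}

{\bf Remark.} The exponent $2/3$ was chosen to lie between $1/2$ and $1$. The first restriction makes $\{b_k\}$ square summable, and the second keeps $Q$ in a sector narrower than a half-plane. The growth comes from the constant $\epsilon$. It adds $\epsilon(1+z+\dots+z^n)$ to $P$, while only moving $Q$ deeper into the sector.

\smallskip

{\bf Remark.} The measures in \cite{ADT1} are absolutely continuous, and ours can be made so. Convolution with the Poisson kernel preserves $S_\delta$, and $\phi_n(1,\sigma)$ depends continuously on finitely many moments of $\sigma$. Hence positive real-analytic weights in $S_\delta$ satisfy \eqref{final} with an arbitrarily small loss.

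\section{The full range of $\delta$}

We now recover the stronger form of the theorem proved in \cite{ADT2}. In place of localization, we use the analytic dependence of $\Phi_n$ on the proportion of Lebesgue measure. The argument is by compactness and gives no explicit value of the constant.

\begin{theorem}\label{all}
For every $\delta\in(0,1)$ there is $C(\delta)>0$ such that $M_{n,\delta}>C(\delta)\sqrt n$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Let $\delta_1=14^{-4}$. By \eqref{final} and \eqref{monic}, for each $n$ there is a probability measure $\mu_n$ with
\begin{equation}\label{seed}
\bigl|\Phi_n\bigl(1,\delta_1m+(1-\delta_1)\mu_n\bigr)\bigr|\ge\tfrac12\sqrt{n+1}.
\end{equation}
For complex $s$ with $\Re s>0$, consider the $n$ linear equations
\begin{equation}\label{system}
\int_\T(z^n+p)\,\overline z^{\,k}\,(s\,dm+d\mu_n)=0,\qquad k=0,\dots,n-1,
\end{equation}
for the coefficients of a polynomial $p$ of degree less than $n$. A solution of the homogeneous system satisfies $s\|p\|_m^2+\|p\|_{\mu_n}^2=0$, so it is zero. Thus \eqref{system} has a unique solution $p_s$, which is analytic in $s$ by Cramer's rule. It satisfies
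\[
s\|p_s\|_m^2+\|p_s\|_{\mu_n}^2=-\int_\T z^n\,\overline{p_s}\,d\mu_n .
\]
Taking real parts gives $(\Re s)\|p_s\|_m^2\le\|p_s\|_{\mu_n}-\|p_s\|_{\mu_n}^2\le1/4$. By Cauchy--Schwarz, the analytic functions $g_n(s)=(1+p_s(1))/\sqrt{n+1}$ obey
\[
|g_n(s)|^2\le\|z^n+p_s\|_m^2\le1+\frac1{4\Re s}.
\]
By Montel's theorem, they form a normal family in the half-plane $\Re s>0$.

For real $s>0$, \eqref{system} says that $z^n+p_s=\Phi_n(z,\sigma_s)$, where $\sigma_s=(sm+\mu_n)/(1+s)$. So \eqref{seed} gives $|g_n(s_1)|\ge1/2$ at $s_1=\delta_1/(1-\delta_1)$. On the ray $s\ge\delta/(1-\delta)$ we have $\sigma_s\in S_\delta$, and \eqref{monic} gives
\[
|g_n(s)|\le\frac{M_{n,\delta}}{\sqrt{n+1}} .
\]
Suppose that the right side tends to zero along some sequence of indices. Along a subsequence, $g_n$ converges locally uniformly to an analytic function $g$. This function vanishes on the ray, and hence identically. That contradicts $|g(s_1)|\ge1/2$. Therefore $\inf_nM_{n,\delta}/\sqrt{n+1}>0$.
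\end{proof}

\section{The polynomial entropies}

In \cite[Section 4]{ADT1}, the order of growth of
\[
\Omega_n(S_\delta)=\sup_{\sigma\in S_\delta}\int_\T|\phi_n|^2\log^+|\phi_n|\,d\sigma
\]
is found from the explicit form of $\phi_n$. Our proof does not provide that form, but the uniform norm is enough.

\begin{corollary}
For every $\delta\in(0,1)$, the ratio $\Omega_n(S_\delta)/\log n$ stays between two positive constants as $n\to\infty$.
\end{corollary}

\begin{proof}
Lemma \ref{upper} gives $\Omega_n(S_\delta)\le\frac12\log((n+1)/\delta)$. By Theorem \ref{all}, there is $\sigma\in S_\delta$ with $A=\|\phi_n\|_{L^\infty(\T)}>C(\delta)\sqrt n$. Bernstein's inequality $\|\phi_n'\|_{L^\infty(\T)}\le nA$ shows that $|\phi_n|\ge A/2$ on an arc of length $1/n$. Hence
\[
\Omega_n(S_\delta)\ge\frac{\delta}{2\pi n}\cdot\frac{A^2}4\log^+\frac A2\ge\frac{\delta\,C(\delta)^2}{8\pi}\log^+\frac{C(\delta)\sqrt n}2 .\qedhere
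\]
\end{proof}

\end{document}
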